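# Singlet partition function of free 3-plet and tensor fields at large $N$ and all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free fields with $p\ge3$ fundamental indices, restricted to singlets of $U(N)$ or $[U(N)]^p$, have a phase transition at $T_c\sim(\log N)^{-1}$. Near this transition the free energy has so far been found at the leading order $N^2$ by saddle point arguments. Here we determine the partition function itself. We prove that $Z=(1+o(1))(1+Z_g)$, where $Z_g$ is explicit and the error is uniform over all temperatures and all bosonic and fermionic field contents. This fixes every term of $\log Z$ from order $N^p$ down to order $N^0$. It also gives the finite $N$ shift of the critical temperature, the scaling function of the transition and the nearby complex zeros of $Z$. We further show that the $N=\infty$ count of singlets remains asymptotically exact for operators with of order $N^2$ fields, and breaks down according to a Tracy–Widom law.

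## 1 Introduction

The singlet sector of a free large $N$ theory on $S^1_\beta\times S^{d-1}$ is a simple model of deconfinement. Its partition function $Z$ is an integral over the holonomy around the thermal circle. The transition occurs at a temperature of order one for adjoint fields [1,2], and at a positive power of $N$ for vector fields [3].

Beccaria and Tseytlin [4] studied fields in the 3-fundamental ("3-plet") representation of $U(N)$, together with the $p$-plet and $[U(N)]^p$ tensor generalizations. They showed that the $N=\infty$ expansion of $Z$ in $x=e^{-\beta}$ diverges and that $T_c\sim(\log N)^{-1}$. For the 3-plet they placed the transition at $Nz(x)=\frac9{16}$, where $z$ is the single-particle partition function. This is the point at which a gapped eigenvalue distribution first appears. Above it they found $\log Z=O(N^2)$.

The factorial growth of the number of tensor singlets was also found in [5]. The closest later work is that of Choudhury et al. [6] on $[O(N)]^p$ models. Keeping the first harmonic of the holonomy, they compared the saddle point actions at order $N^2$ and located a first order transition. They also found a non-analyticity of the leading entropy at energy $N^2/4$. The total number of singlets in a fermionic $[O(N)]^3$ model was estimated in [7] up to a factor $e^{O(N^2)}$. The large-degree asymptotics of the $N=\infty$ tensor count is known to all orders [8], and the thermodynamics at small $N$ was examined in [9]. As far as we know, these results determine $Z$ at and above the transition at best up to a factor $e^{o(N^2)}$.

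### 1.1 Main results

We shall find $Z$ up to a factor $1+o(1)$, uniformly for $0<T<\infty$. The result is given in (4.4)–(4.7). For a 4d scalar in the 3-plet representation it implies that the transition is at

$$Nz(x_c)=\kappa_c-\frac{\kappa_c^2(1-u_c)^6}{2\rho_c^3\,N}+\frac{\log N}{24\rho_c^3\,N^2}+O(N^{-2}).\tag{1.1}$$

Here $u_c\simeq0.3587$ is the smaller root of $\frac1{3u}+\frac12\log u=\frac5{12}$, while $\rho_c=1-\frac12u_c$ and $\kappa_c=(6u_c\rho_c^2)^{-1}\simeq0.6899$. Thus $\frac9{16}$ is the limit of metastability of the gapped phase. The leading term in (1.1) is the analog of the transition point of [6]. The new content is the evaluation of all the remaining terms of $\log Z$ that survive at large $N$, and the proof that they hold at every temperature.

Large $N$ expansions for many-body eigenvalue interactions with a unique equilibrium measure were established in [10]. The present problem needs a separate argument, because two phases compete at $T_c$ and the support of the eigenvalues shrinks at an arbitrary rate as $T$ grows.

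### 1.2 Structure of the paper

In section 2 we write $Z$ as an eigenvalue integral. Section 3 determines the range of validity of the $N=\infty$ count. The main formula is stated and proved in section 4, and its consequences are derived in section 5. Section 6 contains some remarks. The random matrix results that we quote are stated in Appendix A, and some estimates for a single eigenvalue are proved in Appendix B.

## 2 Singlet partition function as an eigenvalue integral

Let the symmetry group be $[U(N)]^r$. The complex field $\Phi$ carries $k$ fundamental indices of each factor, with no symmetry imposed, and $p=rk\ge3$. The $p$-plet corresponds to $r=1$ and the $p$-tensor to $k=1$.

The single-particle levels have energies $E_i>0$ and signs $\sigma_i=+1$ for bosons, $\sigma_i=-1$ for fermions. We set $q_i=x^{E_i}$ and assume only that $z(x)=\sum_iq_i$ converges for $x<1$. For a 4d scalar $z=x(1+x)/(1-x)^3$. The singlet partition function is [1,2,4]

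$$Z_N=\int dU\,e^{W},\qquad W=2\sum_{m\ge1}\frac{z_m}{m}\,{\rm Re}\prod_{a=1}^r({\rm tr}\,U_a^m)^k,\qquad z_m=\sum_i\sigma_i^{m+1}q_i^m .\tag{2.1}$$

If $e^{i\alpha_{aj}}$, $\alpha_{aj}\in(-\pi,\pi]$, are the eigenvalues of $U_a$, the Haar measure of each factor is

$$\frac1{N!}\prod_{j<j'}|e^{i\alpha_{aj}}-e^{i\alpha_{aj'}}|^2\prod_j\frac{d\alpha_{aj}}{2\pi}.$$

Each of the $N^p$ components of $\Phi$ is labelled by a tuple $J$ of $p$ indices. Let $\theta_J$ be the sum of the corresponding $p$ angles, and let $s(\theta)=1-\cos\theta$. Summing over $m$ in (2.1) gives $W=N^pw-S$, where $w=2\sum_mz_m/m$ and

$$S=\sum_J\psi(\theta_J),\qquad\psi(\theta)=\sum_i\sigma_i\log\big[1+2\sigma_iv_i\,s(\theta)\big],\qquad v_i=\frac{q_i}{(1-\sigma_iq_i)^2}.\tag{2.2}$$

The factor $e^{N^pw}$ is the partition function without the singlet constraint. Apart from $w$, the spectrum will enter only through

$$A=\sum_iv_i,\qquad b_2=A^{-2}\sum_i\sigma_iv_i^2,\qquad b_3=A^{-3}\sum_iv_i^3 .\tag{2.3}$$

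Note that $|b_2|\le1$ and $0<b_3\le1$. For $As\le\frac14$ we have

$$\psi=2As-\tfrac12b_2(2As)^2+\tfrac13b_3(2As)^3+O\big((As)^4\big),\tag{2.4}$$

and for small $A$

$$z=A-2b_2A^2+O(A^3),\qquad w=2A-3b_2A^2+O(A^3).\tag{2.5}$$

The constants implied in (2.4) and (2.5) do not depend on the spectrum.

## 3 Low temperature expansion at finite $N$

Let $\Omega_N(n,\Delta)$ be the number of singlets of dimension $\Delta$ with $n$ fields $\Phi$ and $n$ fields $\overline\Phi$. It is independent of $N$ for $kn\le N$, and these stable values $\Omega_\infty$ make up the divergent series of [4]. Here we show how far they remain accurate.

Let $H_E$ be the space of ordered $n$-tuples of levels with total energy $E$, and let $d_E=\dim H_E$. The group $S_n$ acts on $H_E$ by permutations, with signs for fermions. By Schur–Weyl duality, the states of $n$ fields $\Phi$ with energy $E$ contain the representation $R=(R_1,\dots,R_r)$ with multiplicity

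$$m_E(R)=\frac1{n!}\sum_{\mathcal C}|\mathcal C|\ {\rm tr}_{H_E}(\mathcal C)\ \chi_{\mathcal C}(R),\qquad\chi_{\mathcal C}(R)=\prod_a\chi^{R_a}(\mathcal C^{(k)}).\tag{3.1}$$

Each $R_a$ is a Young diagram with $kn$ boxes and at most $N$ rows. The sum is over conjugacy classes of $S_n$, and $\mathcal C^{(k)}$ is the class of $S_{kn}$ obtained by repeating each cycle $k$ times. Then

$$\Omega_N(n,\Delta)=\sum_{E+E'=\Delta}\sum_Rm_E(R)\,m_{E'}(R).$$

Regard $\chi_{\mathcal C}$ as a vector indexed by all $R$, with no restriction on the rows. These vectors are orthogonal, and $\|\chi_{\mathcal C}\|^2=[(kn)!/|\mathcal C^{(k)}|]^r$. Block diagonal permutations show that $|\mathcal C^{(k)}|\ge|\mathcal C|^k$. Since $|{\rm tr}_{H_E}(\mathcal C)|\le d_E$, separating the identity class gives

$$m_E=\frac{d_E}{n!}(\chi_1+e_E),\qquad\frac{\|e_E\|^2}{\|\chi_1\|^2}\le\sum_{\mathcal C\neq1}|\mathcal C|^{2-p}=O(n^{-2}).\tag{3.2}$$

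In the last step we used $p\ge3$ and $\sum_{\mathcal C}|\mathcal C|^{-1}=1+O(n^{-2})$ [8].

The diagrams with at most $N$ rows carry the fraction $P_{kn}(N)^r$ of $\|\chi_1\|^2$. Here $P_M(N)$ is the Plancherel probability that a diagram with $M$ boxes has at most $N$ rows. The Cauchy–Schwarz inequality now gives

$$\Omega_N(n,\Delta)=\frac{[(kn)!]^r}{(n!)^2}\,D(n,\Delta)\,\big[P_{kn}(N)^r+O(n^{-1})\big],\tag{3.3}$$

where $D(n,\Delta)$ is the coefficient of $x^\Delta$ in $z(x)^{2n}$. The error is uniform in $N$, $\Delta$ and the spectrum.

By the theorem of Baik, Deift and Johansson [11], $P_M(2\sqrt M+yM^{1/6})$ tends to the GUE Tracy–Widom distribution function $F_{\rm TW}(y)$, uniformly in $y$. Thus, whenever $D\ne0$,

$$\frac{\Omega_N(n,\Delta)}{\Omega_\infty(n,\Delta)}=\Big[F_{\rm TW}\Big(\frac{N-2\sqrt{kn}}{(kn)^{1/6}}\Big)\Big]^r+o(1),\qquad n\to\infty .\tag{3.4}$$

For the 3-plet the $N=\infty$ count is therefore asymptotically exact up to a window of width $N^{4/3}$ around $n=N^2/12$. This window resolves the analog of the non-analytic point found in [6]. For a single 3-tensor oscillator the $m_E(R)$ are Kronecker coefficients, and the dominance of the identity class in that case is known from [12].

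## 4 Large $N$ partition function at all temperatures

### 4.1 Overview

Define the coupling $\kappa$ and the parameters $u,\rho,g$ by

$$\kappa=\frac{N^{p-2}A}{r},\qquad2p\,\kappa\,u\,\rho^{p-1}=1,\qquad\rho=1-\frac u2,\qquad g=2r\kappa u=\frac1{k\rho^{p-1}} .\tag{4.1}$$

For $\kappa>\kappa_s=\frac14\big(\frac p{p-1}\big)^{p-1}$ there is a unique solution $u\in(0,\frac2p)$, and it decreases to zero as $\kappa\to\infty$. For the 3-plet this is the one-harmonic equation of [4] with $z$ replaced by $A$, and $\kappa_s=\frac9{16}$. The function

$$F(u)=\frac1{pu}+\frac12\log u-\frac1{2p}-\frac14\tag{4.2}$$

decreases from $+\infty$ on this interval. We have $F(\frac2{2p-1})=\frac34-\frac1p-\frac12\log(p-\frac12)<0$, and for $p=3$ also $F(\frac9{25})=\frac{55}{108}-\log\frac53<0$. Hence $F$ has a unique zero $u_c$ there, with

$$u_c<\min\Big(\frac9{25},\frac2{2p-1}\Big).\tag{4.3}$$

Let $\kappa_c$ be the corresponding coupling, and fix any $\kappa_*\in(\kappa_s,\kappa_c)$. We set $Z_g=0$ for $\kappa<\kappa_*$, and otherwise

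$$Z_g=\sqrt{\frac{k(2-u)}{2-pu}}\ \Big(\frac{2\pi N^2\rho^2}{u}\Big)^{\frac{r-1}2}\Big[\frac{e^{\zeta'(-1)}}{N^{1/12}(1-u)^{1/8}}\Big]^r\,e^{N^p(w-2A)+rN^2F(u)+\Gamma},\tag{4.4}$$

$$\Gamma=\tfrac12b_2g^2m_2N^{4-p}+\delta_{p,3}\Big\{\frac{9b_2^2g^4}{32r}\Big[\frac{16\rho H^2}{2-3u}+(1-u)^8\Big]-\tfrac13b_3g^3m_3\Big\}.\tag{4.5}$$

Here $\zeta$ is the Riemann zeta function. With $\rho_2=(1-u)^2$ and $\rho_3=(1-u)^2(1-\frac52u)$, the remaining quantities are the following polynomials in $u$:

$$m_2=\frac{3-4\rho^p+\rho_2^p}{2u^2},\qquad m_3=\frac{10-15\rho^p+6\rho_2^p-\rho_3^p}{4u^3},\qquad H=\frac{\rho^2-(1-u)^5}{u}.\tag{4.6}$$

The main result is that *for fixed $r,k$ with $rk\ge3$*

$$\lim_{N\to\infty}\ \sup\Big|\frac{Z_N}{1+Z_g}-1\Big|=0,\tag{4.7}$$

*where the supremum is over all $0<x<1$ and all single-particle spectra.*

By compactness, it is enough to show that the ratio tends to 1 along every sequence of temperatures and spectra for which $N\to\infty$, the numbers $b_2,b_3$ converge, and $\kappa\to\kappa_\infty\in[0,\infty]$. If $\kappa_\infty\ge\kappa_c$, then $u\to u_\infty\in[0,u_c]$. Below, $c$ and $C$ denote positive constants that may depend on the sequence but not on $N$.

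We shall first evaluate the integral near the gapped saddle point. We then show that the rest of the integration domain contributes only the term 1, separately for finite and infinite $\kappa_\infty$.

### 4.2 Contribution of the gapped saddle point

Let $\kappa_\infty\ge\kappa_c$ and $t_a=N^{-1}{\rm tr}\,U_a$. The integrand is invariant under the rotations $U_a\to e^{i\phi_a}U_a$ with $k\sum_a\phi_a\in2\pi\mathbb Z$. We fix this symmetry using

$$\mathcal W=\Big\{|\arg t_a|\le\frac{\sqrt u}{N\rho}\ \ (a<r),\quad|\arg t_r|\le\frac\pi k\Big\},\qquad\Lambda=k\Big(\frac{\pi N\rho}{\sqrt u}\Big)^{r-1}.\tag{4.8}$$

The set $\mathcal W$ contains the fraction $1/\Lambda$ of almost every orbit. Hence $\int dU\,f=\Lambda\int_{\mathcal W}dU\,f$ for every invariant function $f$.

For each eigenvalue introduce

$$\lambda=\frac2{\sqrt u}\sin\frac\alpha2,\qquad\xi=\frac{\sin\alpha}{\sqrt u},\qquad\tau=\tan\frac\alpha4 ,$$

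and put $\eta(\theta)=s(\theta)/u$, so that $\eta(\alpha)=\frac12\lambda^2$. Let $\mathcal B$ be the set where all $|\lambda_{aj}|\le L$. We take $L=\frac83$ if $u_\infty>0$, and any fixed $L>2$ if $u_\infty=0$. Let $\mathcal G$ be the set where all $|t_a-\rho|\le\varepsilon$. We shall show that, for every sufficiently small fixed $\varepsilon$,

$$\Lambda\int_{\mathcal D}dU\,e^W=(1+o(1))\,Z_g,\qquad\mathcal D=\mathcal W\cap\mathcal B\cap\mathcal G .\tag{4.9}$$

#### 4.2.1 Reduction to the Gaussian ensemble

We use the identities

$$2\sin\frac{\alpha-\alpha'}2=\sqrt u\,(\lambda-\lambda')\frac{1+\tau\tau'}{1-\tau\tau'},\qquad d\alpha=\sqrt u\,\frac{1+\tau^2}{1-\tau^2}\,d\lambda$$

(see [13] for related maps from unitary to hermitian models). Together with (A.1), they give

$$dU_a=(1+o(1))\,u^{N^2/2}\,\mathcal N\,e^{K_a+\frac N2\sum_j\lambda_{aj}^2}\,d\mathbb P_{\rm GUE},\qquad K_a=\sum_{m\ \rm odd}\frac2m\Big(\sum_j\tau_{aj}^m\Big)^2,\tag{4.10}$$

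where $\mathcal N=N^{-1/12}e^{\zeta'(-1)-3N^2/4}$. We write $\mathbb E$ for the average over $r$ independent GUE matrices, and $\delta_af=\sum_jf(\lambda_{aj})-N\int f\,d\mu_{\rm sc}$ for the fluctuation about the semicircle law. Set

$$X_a=\delta_a(\tfrac12\lambda^2),\qquad X'_a=\delta_a(\tfrac12\lambda^4-2\lambda^2),\qquad Y_a=\delta_a\xi .$$

Then $t_a=\rho+N^{-1}(-uX_a+i\sqrt u\,Y_a)$ and $\frac N2\sum_j\lambda_{aj}^2=\frac12N^2+NX_a$.

We have $2As=gN^{2-p}\eta$, and $\eta(\theta_J)$ is bounded on $\mathcal B$. With $M_l=N^{-p}\sum_J\eta(\theta_J)^l$, eq. (2.4) therefore gives on $\mathcal B$

$$-S=2r\kappa N^2\Big({\rm Re}\prod_at_a^k-1\Big)+\tfrac12b_2g^2N^{4-p}M_2-\tfrac13b_3g^3N^{6-2p}M_3+O(N^{-1}).\tag{4.11}$$

Expanding the first term about $t_a=\rho$ and using (4.1), we get

$$2r\kappa N^2\Big({\rm Re}\prod_at_a^k-\rho^p\Big)=-N\sum_aX_a+Q+\mathcal R,$$

$$Q=\frac u{2\rho}\Big[k\Big(\sum_aX_a\Big)^2-\sum_aX_a^2\Big]-\frac1{2\rho}\Big[k\Big(\sum_aY_a\Big)^2-\sum_aY_a^2\Big].\tag{4.12}$$

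As $\kappa u$ is bounded, $|\mathcal R|\le C\max_a|t_a-\rho|\sum_a(uX_a^2+Y_a^2)$. The linear term cancels against the one in (4.10).

Since $e^{i\alpha}=1-\frac12u\lambda^2+i\sqrt u\,\xi$, the quantity $\eta(\theta_J)$ is a polynomial in $u$ and in the variables $\lambda^2,\xi$ of its $p$ eigenvalues. So $M_2$ and $M_3$ are polynomials, with bounded coefficients, in finitely many averages $N^{-1}\sum_jf(\lambda_{aj})$, where each $f$ is a monomial in $\lambda^2$ and $\xi$.

The semicircle averages of $e^{i\alpha},e^{2i\alpha},e^{3i\alpha}$ are $\rho,\rho_2,\rho_3$. The identities

$$2s^2=3-4\cos\theta+\cos2\theta,\qquad4s^3=10-15\cos\theta+6\cos2\theta-\cos3\theta$$

then show that the semicircle value of $M_l$ is $m_l$. It follows that $N|M_l-m_l|\le C\sum_{a,f}|\delta_af|$ on $\mathcal B$. For $p=3$ we also need the first variation of $M_2$. Using $\delta_a\cos\alpha=-uX_a$ and $\delta_a\cos2\alpha=u^2X_a'-4u(1-u)X_a$, we find

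$$N(M_2-m_2)=k\sum_a\big[2HX_a+\tfrac12(1-u)^4X_a'\big]+O\Big(N^{-1}\sum_{a,f}|\delta_af|^2\Big).\tag{4.13}$$

Collecting terms and using $2\kappa\rho^p=\rho/(pu)$, the left side of (4.9) is $1+o(1)$ times

$$\Lambda\Big[\frac{e^{\zeta'(-1)}}{N^{1/12}}\Big]^re^{N^p(w-2A)+rN^2F+\frac12b_2g^2m_2N^{4-p}-\frac13b_3g^3m_3N^{6-2p}}\ \mathbb E\big[1_{\mathcal D}\,e^{\Xi}\big],\tag{4.14}$$

where

$$\Xi=\sum_aK_a+Q+\mathcal R+\tfrac12b_2g^2N^{4-p}(M_2-m_2)-\tfrac13b_3g^3N^{6-2p}(M_3-m_3).$$

#### 4.2.2 Control of fluctuations

We next show that the limit may be taken inside the expectation. Extend all test functions by constants outside $[-L,L]$, which changes nothing on $\mathcal D$. By (4.3), for large $N$ we have $\sqrt u\le\frac35$ and $|\sin\frac\alpha2|\le\frac45$ on this interval. Hence $|\tau|\le\frac12$, $|d\tau/d\lambda|\le\frac5{16}$, and

$$\sum_{m\ \rm odd}\frac2m\sup\Big|\frac{d\tau^m}{d\lambda}\Big|^2\le2\Big(\frac5{16}\Big)^2\sum_{m\ \rm odd}m\,4^{1-m}=\frac{17}{72}.\tag{4.15}$$

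Now $\sqrt{K_a}$ is the Euclidean norm of the sequence $\sqrt{2/m}\,\sum_j\tau_{aj}^m$, whose entries have zero mean. Its Lipschitz constant is at most $\sqrt{17N/72}$. By (G2) of Appendix A, $\mathbb EK_a\le\frac{17}{72}$ and $\mathbb P(\sqrt{K_a}>1+y)\le e^{-36y^2/17}$. Thus $\mathbb Ee^{\nu K_a}$ is bounded for every $\nu<\frac{36}{17}$.

On $\mathcal W$ we have $|Y_a|\le1/\rho$ for $a<r$. Since $k\ge1$, the $Y$-dependent part of $Q$ is at most $C(1+|Y_r|)$. On $\mathcal D$ we therefore have $\Xi\le\sum_aK_a+\Xi_1+\Xi_2$, with

$$\Xi_1=u\Big[\frac{p-1}{2-u}+C\varepsilon\Big]\sum_aX_a^2,\qquad\Xi_2=C\varepsilon\sum_aY_a^2+C|Y_r|+C\sum_{a,f}|\delta_af|+C .$$

By (4.3) we can choose $\nu\in(2,\frac{36}{17})$ with $\nu(p-1)u_\infty/(2-u_\infty)<1$. Then $\mathbb E[1_{\mathcal D}e^{\nu\Xi_1}]$ is bounded for small $\varepsilon$, by (G4). Indeed, if $u_\infty>0$, then $|X_a|\le\varepsilon N/u$ on $\mathcal D$. If $u_\infty=0$, then $|X_a|\le L^2N$ and the coefficient in $\Xi_1$ tends to zero.

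Choose $\nu'$ with $2/\nu+1/\nu'<1$. By (G2) and (G3), the variables $Y_a$ and $\delta_af$ have Gaussian tail bounds independent of $N$. So $\mathbb Ee^{\nu'\Xi_2}$ is bounded for small $\varepsilon$. Hölder's inequality now shows that $1_{\mathcal D}e^\Xi$ has a bounded moment of some order greater than one. It is thus uniformly integrable.

#### 4.2.3 Gaussian integrals

Every test function converges in $C^1[-L,L]$ as $u\to u_\infty$, and by (G2) and (G3) it may be replaced by its limit. The tail of the series $K_a$ is uniformly small in mean, by (G2) and (4.15). So (G1) gives the joint limit law of all the variables in $\Xi$.

In this limit $\mathcal R$, $M_l-m_l$ and the error in (4.13) vanish. Since $N\rho\,u^{-1/2}\arg t_a-Y_a\to0$ in probability, the condition $\mathcal D$ becomes $|Y_a|\le1$ for $a<r$. Odd and even test functions become independent, so the expectation factorizes. In the rest of this subsection the parameters take their limiting values.

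In the odd sector, the limiting variables of one matrix satisfy

$$\mathbb E\big[e^{K}f(Y)\big]=(1-u)^{-1/8}\int\frac{dy}{\sqrt{2\pi\rho}}\,e^{-y^2/2\rho}f(y).\tag{4.16}$$

For $u=0$ this holds because $K=0$ and $Y$ is a standard Gaussian. For $u>0$, consider the Gross–Witten–Wadia weight $e^{-\frac N2\sum_j\lambda_j^2}dU$ with $u$ held fixed. Applying (B.1) to each eigenvalue conditionally on the others shows that $\mathcal B$ carries all but $o(1)$ of its relative mass. For bounded continuous $f$, eq. (4.10), the bound on $\mathbb Ee^{\nu K}$ and (U2) then identify the left side of (4.16) with $(1-u)^{-1/8}$ times the limiting average of $f(Y)$ in this model.

By rotation invariance, the average of $e^{yY}$ in that model is $\mathcal Z(\sqrt{\gamma^2+\gamma y^2/N^2})/\mathcal Z(\gamma)$, with $\gamma=1/u$ and $\mathcal Z$ as in (U1). The function $N^{-2}\log\mathcal Z$ is convex, so by (U1) its derivative converges locally uniformly to $1-\frac1{2\gamma}=\rho$. The ratio therefore tends to $e^{\rho y^2/2}$, which proves (4.16).

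Combining (4.16) with the $Y$-dependent part of $Q$, the odd sector gives

$$(1-u)^{-r/8}\int_{|Y_a|\le1,\ a<r}\frac{d^rY}{(2\pi\rho)^{r/2}}\,e^{-\frac k{2\rho}(\sum_aY_a)^2}=\frac{(1-u)^{-r/8}}{\sqrt k}\Big(\frac2{\pi\rho}\Big)^{\frac{r-1}2}.\tag{4.17}$$

In the even sector, $X_a$ and $X_a'$ are independent with variances $\frac12$ and $1$. The form $Q$ changes the variance of $r^{-1/2}\sum_aX_a$ to $\rho/(2-pu)$, and that of each of the $r-1$ orthogonal combinations to $\rho/2$. This gives the factor

$$\rho^{\frac{r-1}2}\sqrt{\frac{2-u}{2-pu}}\ .\tag{4.18}$$

For $p=3$ the exponent also contains the linear term $\frac12b_2g^2$ times (4.13). It contributes the exponential of half its variance, and this half-variance is

$$\frac{b_2^2g^4k^2r}{8}\Big[\frac{4\rho H^2}{2-3u}+\frac14(1-u)^8\Big].$$

Since $k=3/r$, this is the $b_2^2$ term in (4.5). All these factors are continuous in the parameters. Substituting them in (4.14) proves (4.9).

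### 4.3 Bounded coupling

Let $\kappa_\infty<\infty$, so that $A=O(N^{2-p})$. By (2.4) and (2.5),

$$W=2r\kappa N^2\,{\rm Re}\prod_at_a^k+O(N)$$

for all $U$. Also, $\log Z_g=rN^2F(u)+O(N)$ when $\kappa\ge\kappa_*$.

The exponential Chebyshev inequality, rotation invariance and (U1) give a large deviation upper bound for $t_a$ under the Haar measure. Its rate is $I(|t_a|)$, where $I$ is the Legendre transform of the limit in (U1):

$$I(y)=y^2\quad(y\le\tfrac12),\qquad I(y)=\tfrac14-\tfrac12\log(2-2y)\quad(y\ge\tfrac12).$$

A closed set of values of $t=(t_a)$ thus contributes at most $\exp\{N^2[\sup\mathcal F+o(1)]\}$ to $Z_N$, where the supremum is over that set and

$$\mathcal F(t)=2r\kappa_\infty{\rm Re}\prod_at_a^k-\sum_aI(|t_a|).\tag{4.19}$$

If some $t_a$ vanishes, then $\mathcal F<0$ unless $t=0$. The function $I(y)$ is strictly convex in $\log y$. Hence a nonzero maximizer has equal moduli $|t_a|=y$ and $\prod_at_a^k>0$, and there $\mathcal F=r[2\kappa_\infty y^p-I(y)]$.

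The function $y^{1-p}I'(y)$ decreases from $+\infty$ to the value $2p\kappa_s$ at $y=1-\frac1p$, and then increases to $+\infty$. So the only local maxima in $y$ are $y=0$ and, when $\kappa_\infty>\kappa_s$, the point $y=1-\frac12u_\infty$. The corresponding values of $\mathcal F$ are $0$ and $rF(u_\infty)$.

Consider first the set $\mathcal O$ where all $|t_a|<\varepsilon$. Since $|z_m|\le z^m\le(CN^{2-p})^m$, eq. (2.1) gives

$$|W|\le C\sum_a\Big(|t_a|\,|{\rm tr}\,U_a|^2+\frac{|{\rm tr}\,U_a^2|^2+|{\rm tr}\,U_a^3|^2}{N}\Big)+\frac CN .$$

By (U3), the Haar measure of $\mathcal O$ tends to 1 and $W\to0$ in probability. Moreover, $\int_{\mathcal O}dU\,e^{2|W|}$ is bounded for small $\varepsilon$. Hence

$$\int_{\mathcal O}dU\,e^W=1+o(1).\tag{4.20}$$

If $\kappa_\infty<\kappa_c$, both $Z_g$ and the integral over the complement of $\mathcal O$ are $O(e^{-cN^2})$. This proves (4.7) in that case.

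If $\kappa_\infty\ge\kappa_c$, we write the remaining integral as $\Lambda\int_{\mathcal W\setminus\mathcal O}$, where $\Lambda$ grows at most as a power of $N$. The set $\mathcal W\setminus(\mathcal O\cup\mathcal G)$ stays at a positive distance from all maximizers of $\mathcal F$. It therefore contributes $o(Z_g)$.

It remains to remove $\mathcal G\setminus\mathcal B$. In the probability measure $Z_N^{-1}e^WdU$, fix all eigenvalues except one angle $\alpha$, and suppose that some value of $\alpha$ gives a point of $\mathcal G$. At most $kN^{p-1}$ terms of $S$ depend on $\alpha$, so the nonlinear part of (2.4) contributes $O(1)$ to this dependence. By (4.1),

$$W={\rm const}-N\eta(\alpha)+O(\varepsilon N).$$

The Vandermonde factor is a nonnegative trigonometric polynomial in $\alpha$ of degree $N-1$. For small $\varepsilon$, eq. (B.1) bounds the conditional probability of $|\lambda|>\frac83$ by $e^{-cN}$. Summing over the $rN$ eigenvalues gives $\Lambda\int_{\mathcal G\setminus\mathcal B}dU\,e^W=o(Z_N)$.

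Together with (4.9) and (4.20), this yields $Z_N=1+o(1)+(1+o(1))Z_g+o(Z_N)$, as required.

### 4.4 Large coupling

Now let $\kappa\to\infty$, so that $u\to0$ at an arbitrary rate. The expansion (2.4) need no longer hold on the whole group. We use instead the function

$$\ell(\theta)=\log[1+2As(\theta)]=\log[1+gN^{2-p}\eta(\theta)],$$

which satisfies

$$\psi\ge\ell\ge0,\qquad\ell(\theta-\theta')\le2\ell(\theta)+2\ell(\theta'),\qquad N^{p-2}\ell\ge m\log(1+\eta)-C_m .\tag{4.21}$$

The first inequality follows from $-\log(1-y)\ge\log(1+y)$ and $\prod_i(1+y_i)\ge1+\sum_iy_i$. The second follows from $s(\theta-\theta')\le2s(\theta)+2s(\theta')$. The third holds for any fixed $m$ once $N^{p-2}\ge m$, because $M\log(1+y/M)$ increases with $M$ and $g\ge1/k$. Probabilities in this subsection refer to $Z_N^{-1}e^WdU$.

#### 4.4.1 Bound on the action

Put $n_*=rN^2-r+1$. Since $F(u)-2\kappa=\frac12\log u+O(1)$, eq. (4.9) gives

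$$\int dU\,e^{-S}\ge u^{n_*/2}e^{-CN^2}.\tag{4.22}$$

Given a tuple $J$, change its first index belonging to the $a$-th group into $j$, and call the resulting sum of angles $\varphi_{aj}$. The average over $J$ of $\sum_{a,j}\psi(\varphi_{aj})$ is $rN^{1-p}S$. Jensen's inequality and (4.21) with $m=2r$ give

$$e^{-S/2}\le e^{CN^2}\,N^{-p}\sum_J\prod_{a,j}\big[1+\eta(\varphi_{aj})\big]^{-N}.$$

As $\varphi_{aj}-\varphi_{aj'}=\alpha_{aj}-\alpha_{aj'}$, each Vandermonde factor obeys

$$|e^{i\alpha_{aj}}-e^{i\alpha_{aj'}}|^2\le4u\,[1+\eta(\varphi_{aj})][1+\eta(\varphi_{aj'})].$$

For each $J$ we are thus left with $(4u)^{rN(N-1)/2}$ times the integral of $\prod_{a,j}[1+\eta(\varphi_{aj})]^{-1}$ with the flat measure.

For every $a$, one of the $\varphi_{aj}$ is $\theta_J$. The angle $\theta_J$ and the other $r(N-1)$ angles are linearly independent integer combinations of the $\alpha$'s, so they are independent and uniformly distributed. Each contributes at most

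$$\int\frac{d\varphi}{2\pi}\,\frac1{1+\eta(\varphi)}=\Big(1+\frac2u\Big)^{-1/2}\le\sqrt u .\tag{4.23}$$

Hence $\int dU\,e^{-S/2}\le u^{n_*/2}e^{CN^2}$. The power of $u$ is exactly that in (4.22). For a large enough constant $C_0$ it follows that

$$\mathbb P(S>C_0N^2)\le e^{-N^2}.\tag{4.24}$$

#### 4.4.2 Localization of all eigenvalues

Select one eigenvalue angle $\alpha$ of $U_a$. Write $S=S'+V(\alpha)$, where $V$ collects the tuples containing its label. Condition on the other eigenvalues and suppose that $S'\le C_0N^2$.

Replacing the selected label by another label $j$ turns a tuple of $V$ into a tuple of $S'$, and each tuple of $S'$ arises in at most $2^k$ ways. Therefore $\sum_jV(\alpha_{aj})\le2^kS'$, where $j$ runs over the other labels. So there is an angle $\phi$, depending only on the other eigenvalues, with $V(\phi)\le CN$.

The conditional density of $\alpha$ is proportional to $\Pi(\alpha)e^{-V(\alpha)}$, where $\Pi=\prod_j|e^{i\alpha}-e^{i\alpha_{aj}}|^2$. Let $\langle\cdot\rangle$ denote the average over $|\alpha-\phi|\le\sqrt u$. The function $V$ is a sum of at most $kN^{p-1}$ terms $\psi(l\alpha+\theta)$ with $1\le l\le k$. By (B.3), $\langle V\rangle\le C[V(\phi)+N^{p-1}Au]\le CN$. Jensen's inequality and (B.2) give, respectively,

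$$\int d\alpha\,\Pi\,e^{-V}\ge\sqrt u\ e^{\langle\log\Pi\rangle-CN},\qquad\Pi(\alpha)\le e^{\langle\log\Pi\rangle+CN}\,[1+\eta(\alpha-\phi)]^{N}.$$

Keep in $V$ only the tuples in which the selected label occupies one given position and no other. Then (4.21), with $m$ large enough, gives

$$V(\alpha)+V(\phi)\ge\tfrac12(N-1)^{p-1}\ell(\alpha-\phi)\ge(2N+1)\log[1+\eta(\alpha-\phi)]-CN .$$

The conditional density is thus at most $e^{CN}u^{-1/2}[1+\eta(\alpha-\phi)]^{-N-1}$. By (4.23), the conditional probability that $\eta(\alpha-\phi)>C_1$ is at most $e^{-N}$ for a large enough constant $C_1$.

With probability $1-o(1)$, then, $S\le C_0N^2$ and every eigenvalue lies within $C\sqrt u$ of its own angle $\phi$. Let $(V,\phi)$ and $(\tilde V,\tilde\phi)$ belong to two eigenvalues of the same $U_a$. The tuples whose other $p-1$ indices avoid both labels give

$$\tfrac12(N-2)^{p-1}\ell(\phi-\tilde\phi)\le V(\phi)+\tilde V(\tilde\phi)\le CN,$$

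so $\eta(\phi-\tilde\phi)\le C$ by (4.21). Similarly, $S\le C_0N^2$ implies $\eta(\theta_J)\le C$ for at least one $J$.

We conclude that the following event $\mathcal E$ has probability $1-o(1)$: the eigenvalues of each $U_a$ lie within $C\sqrt u$ of one another, and some $\theta_J$ lies within $C\sqrt u$ of $2\pi\mathbb Z$. This event is invariant under the rotations used in (4.8).

On $\mathcal E$ the eigenvalue angles of $U_a$ are $\arg t_a+O(\sqrt u)$, and $k\sum_a\arg t_a=O(\sqrt u)$, both modulo $2\pi$. The conditions (4.8) then force every $\arg t_a$ to be $O(\sqrt u)$. So $\mathcal E\cap\mathcal W\subset\mathcal B$ for a sufficiently large fixed $L$. Also $\mathcal B\subset\mathcal G$ for large $N$, because $u\to0$. Hence

$$(1-o(1))\,Z_N\le\Lambda\int_{\mathcal D}dU\,e^W\le Z_N ,$$

and (4.9) gives $Z_N/Z_g\to1$.

Finally, $Z_N$ and $A$ both increase with $x$. Comparison with the temperature at which $\kappa=2\kappa_c$, covered in section 4.3, shows that $Z_N\to\infty$. So the term 1 in $1+Z_g$ is negligible. This completes the proof of (4.7).

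## 5 Phase transition and the two phases

In this section the single-particle spectrum is fixed.

### 5.1 Critical temperature

By (4.7), $Z_N\to1$ at fixed $\kappa<\kappa_c$ and $Z_N\to\infty$ at fixed $\kappa>\kappa_c$. We define the finite $N$ critical point by $Z_N(x_c)=2$, so that the two phases have equal weight. Then $\kappa(x_c)\to\kappa_c$ and $\log Z_g(x_c)\to0$.

For $p=3$ and bounded $\kappa\ge\kappa_*$, eqs. (2.5) and (4.4)–(4.6) give

$$\log Z_g=rN^2F(u)+r^2Nb_2\kappa^2\big[(1-u)^6-4\rho^3\big]+\Big(\frac{11r}{12}-1\Big)\log N+O(1).\tag{5.1}$$

The term of order $N$ is absent in the one-harmonic approximation. For the 4d scalar 3-plet we have $b_2=1+O(N^{-1})$ and $Nz=\kappa-2\kappa^2/N+O(N^{-2})$. Using $dF/d\kappa=2\rho^p$ to solve $\log Z_g=o(1)$, we obtain (1.1).

### 5.2 Scaling function and complex zeros

Let $E_0$ be the lowest single-particle energy. As $x\to0$ we have $\partial_\beta\log A\to-E_0$ and $\partial_\beta(w-2A)=O(A^2)$, while $\partial_\beta b_2$ and $\partial_\beta b_3$ stay bounded. Within $O(N^{-2})$ of $\beta_c$ it follows that

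$$-\partial_\beta\log Z_g=(1+o(1))\,\mathcal L,\qquad\mathcal L=\frac{\rho_cE_0}{k\,u_c}\,N^2 ,$$

where $\mathcal L$ is the latent heat. Thus the explicit equation $Z_g=1$ determines $\beta_c$ up to $o(N^{-2})$, and for real $y$

$$Z_N\big(\beta_c-y/\mathcal L\big)\ \to\ 1+e^{y}.\tag{5.2}$$

The degeneracies are nonnegative, so $|Z_N(\beta)|\le Z_N({\rm Re}\,\beta)$. By Vitali's theorem, (5.2) holds locally uniformly for complex $y$. By Hurwitz's theorem, the zeros of $Z_N$ within $O(N^{-2})$ of $\beta_c$ are simple and lie at

$$\beta=\beta_c+\frac{(2m+1)\pi i+o(1)}{\mathcal L},\qquad m\in\mathbb Z .\tag{5.3}$$

This is the two-phase form known for first order transitions in lattice systems [14]. Zeros in the adjoint case were studied at small $N$ in [15].

### 5.3 Low and high temperature phases

Suppose that $\kappa\le\kappa_c-\delta$ with $\delta>0$ fixed. Multiply all the $q_i$ by a fixed $y>1$, close enough to 1 that the new coupling stays below $\kappa_c-\frac12\delta$. As (4.7) is uniform in the spectrum, the new partition function is at most 2 for large $N$. The singlets with $n$ pairs of fields therefore contribute at most $2y^{-2n}$ to $Z_N$. Hence the divergent series of [4], truncated to operators with $kn\le N$, gives $Z_N$ up to $O(e^{-cN})$. For the 3-plet this includes the range $\frac9{16}<Nz\le\kappa_c-\delta$.

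Now let $p=3$ and $x_0\le x<1$, with $x_0>0$ fixed. Setting $\epsilon=r/(6NA)$, we have $u=\epsilon+\epsilon^2+O(\epsilon^3)$ and

$$F-2\kappa=\tfrac12\log\epsilon-\tfrac34+\tfrac14\epsilon+\tfrac5{24}\epsilon^2+O(\epsilon^3).$$

Also $m_2=6-\frac{39}4u+O(u^2)$, $m_3=\frac{285}8+O(u)$ and $H=4+O(u)$. Uniformly in this range of $x$ we obtain

$$\begin{aligned}\log Z_N={}&N^3w+\frac{rN^2-r+1}{2}\log\frac{r}{6NA}-\frac{3r}4N^2+r^2N\Big(\frac1{24A}+\frac{b_2}3\Big)\\&+\Big(\frac{11r}{12}-1\Big)\log N+r\zeta'(-1)+\frac12\log\frac3r+\frac{r-1}2\log2\pi\\&+r^3\Big(\frac5{864A^2}+\frac{b_2}{48A}+\frac{43b_2^2}{96}-\frac{95b_3}{216}\Big)+o(1).\end{aligned}\tag{5.4}$$

Here $r=1$ for the 3-plet and $r=3$ for the 3-tensor.

The uniformity allows us to take $x\to1$ before $N\to\infty$. For example, a 3-tensor with a single fermionic level has $4^{N^3}$ states, and in this limit $A=\frac14$, $b_2=-1$, $b_3=1$. Its total number of singlets is

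$$(1+o(1))\ \pi N^{11/4}\,4^{N^3}\Big(\frac2N\Big)^{3N^2/2}\exp\Big[-\frac94N^2-\frac32N+\frac{15}{32}+3\zeta'(-1)\Big].\tag{5.5}$$

This is a $[U(N)]^3$ counterpart, with vanishing relative error, of the estimate in [7].

## 6 Concluding remarks

Formula (4.7) covers the low temperature phase, the transition and the high temperature phase at once. The scaling $\log Z\sim N^2$ found in [4] holds only while $N^{p-2}z(x)$ is bounded. At every fixed temperature $\log Z$ is of order $N^p$. For the 3-plet this is the order expected of a classical AdS action, although we have not identified a dual solution.

The $p$-plet and $p$-tensor theories have the same $\kappa_c$, but they differ at subleading orders. In particular, their $\log N$ terms differ partly because the gapped saddle breaks a $\mathbb Z_p$ symmetry in the first case and a $[U(1)]^{p-1}$ symmetry in the second.

We have not treated orthogonal groups or (anti)symmetric tensors, and the proof gives no rate for the error in (4.7). The asymptotics of $\Omega_N(n,\Delta)$ with small relative error beyond the Tracy–Widom window also remains to be found.

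## A Random matrix results used in the text

For the Haar measure on $U(N)$, let $\mathcal Z(\gamma)=\int dU\,e^{\gamma N\,{\rm Re\,tr}\,U}$.

**(U1)** For fixed $\gamma\ge0$, $N^{-2}\log\mathcal Z(\gamma)$ tends to $\frac14\gamma^2$ if $\gamma\le1$, and to $\gamma-\frac12\log\gamma-\frac34$ if $\gamma\ge1$. This is the result of [16], proved in [17].

**(U2)** For fixed $0<u<1$, $\ e^{-N^2/u}\mathcal Z(1/u)=(1+o(1))\,u^{N^2/2}\,\mathcal N\,(1-u)^{-1/8}$, with $\mathcal N$ as in (4.10). See [18], and [19] for a proof including the constant term.

**(U3)** For each $m\ge1$ there is $c_m>0$, independent of $N$, such that $\mathbb P(|{\rm tr}\,U^m|>y)\le4e^{-c_my^2}$. This follows from concentration of measure on $U(N)$ [20], since ${\rm tr}\,U^m$ has zero mean and Lipschitz constant $m\sqrt N$.

The GUE measure $\mathbb P_{\rm GUE}$ is obtained by normalizing the integrand in

$$\frac1{N!}\int\prod_j\frac{d\lambda_j}{2\pi}\prod_{j<j'}(\lambda_j-\lambda_{j'})^2\,e^{-\frac N2\sum_j\lambda_j^2}=\frac{G(N+1)}{(2\pi)^{N/2}N^{N^2/2}}=(1+o(1))\,\mathcal N,\tag{A.1}$$

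where $G$ is the Barnes function. The semicircle law $\mu_{\rm sc}$ is supported on $[-2,2]$.

**(G1)** We have $\max_j|\lambda_j|\to2$ in probability [21]. Let $f$ be smooth near $[-2,2]$, with Chebyshev expansion $f=\sum_ma_mT_m(\lambda/2)$ on that interval. Then $\delta f$ converges in law to a centered Gaussian of variance $\frac14\sum_mma_m^2$, jointly for finitely many $f$ [22].

**(G2)** A symmetric function of the eigenvalues with Lipschitz constant $l\sqrt N$ has variance at most $l^2$. It exceeds its mean by more than $y$ with probability at most $e^{-y^2/2l^2}$ [21].

**(G3)** The Kolmogorov distance between the mean eigenvalue distribution and $\mu_{\rm sc}$ is $O(N^{-1})$ [23]. Hence $|\mathbb E\,\delta f|\le C\int|f'|\,d\lambda$.

**(G4)** The variable $N\sum_j\lambda_j^2$ is chi-squared with $N^2$ degrees of freedom. Bernstein's inequality for $X=\delta(\frac12\lambda^2)$ reads $\mathbb P(|X|>y)\le2\exp[-y^2/(1+2y/N)]$.

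## B Estimates for a single eigenvalue

### B.1 Weighted polynomials

Let $0<u_0\le u\le\frac9{25}$, and let $\Pi\ge0$ be a trigonometric polynomial of degree at most $N$. Then for large $N$, uniformly in $u$ and $\Pi$,

$$\int_{|\lambda|>8/3}d\alpha\ \Pi\,e^{-N\eta}\le e^{-cN}\int d\alpha\ \Pi\,e^{-N\eta}.\tag{B.1}$$

The proof is the usual maximum principle argument for weighted polynomials [24]. Write $\Pi(\alpha)+\Pi(-\alpha)=P(\eta)$, where $P$ is a polynomial of degree at most $N$. Put $f=Pe^{-N\eta}$, $M=\max_{[0,2]}f$ and $\eta=1+\frac12(\omega+\omega^{-1})$. The function $P\,\omega^{-N}e^{-N(1+1/\omega)}$ is analytic for $1\le|\omega|\le\infty$, and its modulus on the unit circle is $f$. Hence

$$|f|\le M\,\big|\omega\,e^{-\frac12(\omega-1/\omega)}\big|^N,\qquad|\omega|\ge1 .$$

For real $\eta>\frac{32}9$, that is for $|\lambda|>\frac83$, the right side is at most $Me^{-2cN}$ for some $c>0$.

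For $|\omega|\le1+1/N$ the right side is at most $e^2M$. This region contains a neighbourhood of $[0,2]$ of width of order $N^{-2}$, so Cauchy's estimate gives $|f'|\le CN^2M$ on $[0,2]$. Thus $f\ge M/2$ on an interval of length at least $(CN^2)^{-1}$. Since $|d\alpha|\ge u\,|d\eta|$, the full integral is at least $u_0M/(CN^2)$, and (B.1) follows.

### B.2 Averages over short arcs

Let $\langle\cdot\rangle$ be the average over $|\theta-\phi|\le h$, where $0<h\le\frac12$. For any complex $\omega\ne0$ and real $\alpha$,

$$\log|e^{i\alpha}-\omega|\le\big\langle\log|e^{i\theta}-\omega|\big\rangle+\log\big(1+h^{-1}|e^{i\alpha}-e^{i\phi}|\big)+C,\tag{B.2}$$

with an absolute constant $C$. Indeed, the triangle inequality gives

$$\frac{|e^{i\alpha}-\omega|}{|e^{i\theta}-\omega|}\le\Big(1+\frac{|e^{i\alpha}-e^{i\phi}|}{h}\Big)\Big(1+\frac h{|e^{i\theta}-\omega|}\Big).$$

Now $|e^{i\theta}-\omega|$ is at least $1/\pi$ times the angular distance from $\theta$ to $\arg\omega$. So the average logarithm of the last factor is at most $\int_0^1\log(1+\pi/y)\,dy$.

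We also have, again with an absolute constant,

$$\langle\psi\rangle\le C\big[\psi(\phi)+Ah^2\big].\tag{B.3}$$

It suffices to prove this for each term $\psi_i$ of (2.2), with $v_i$ in place of $A$. On the arc, $s(\theta)\le2s(\phi)+h^2$. For a boson this gives $\psi_i(\theta)\le2\psi_i(\phi)+2v_ih^2$.

For a fermion, $v_i\le\frac14$ and $2v_is(\phi)\le\psi_i(\phi)$. If $\psi_i(\phi)\le\frac14$, then $2v_is(\theta)\le2\psi_i(\phi)+2v_ih^2\le\frac58$, and hence $\psi_i(\theta)\le6\psi_i(\phi)+6v_ih^2$.

If $\psi_i(\phi)>\frac14$, write $\psi_i(\theta)={\rm const}-2\log|e^{i\theta}+q_i^{-1}|$ and apply (B.2) with $\alpha=\phi$. This gives $\langle\psi_i\rangle\le\psi_i(\phi)+2C\le(1+8C)\,\psi_i(\phi)$, which completes the proof.
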